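\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\Hb}{\mathcal{H}}

\begin{document}
\begin{frontmatter}

\title{A single construction for the $L_p$-characterization of a-T-menability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nowak's theorem that
a-T-menability is equivalent to the existence of a proper, affine,
isometric action on $L_p[0,1]$, $1<p<2$. Both directions follow from
one substitution rule.
\end{abstract}

\end{frontmatter}

Let $\G$ be a topological group and $X$ a real or complex Banach
space. A representation $\pi$ of $\G$ by linear isometries of $X$ and
a \emph{cocycle} $\gamma\colon\G\to X$, that is, a map with
\begin{equation}\label{cocycle}
\pi(g)\gamma(h)=\gamma(gh)-\gamma(g),
\end{equation}
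determine the \emph{affine, isometric action}
$g\cdot v=\pi(g)v+\gamma(g)$. All actions below are continuous; for
isometric actions this just means that the orbit maps are continuous.
When $\G$ is locally compact, we call the action \emph{proper} if
$\Vert g\cdot 0\Vert=\Vert\gamma(g)\Vert$ tends to infinity as $g$
leaves compact sets.

\begin{defn}[\cite{gromov}]
Let $\G$ be locally compact and second countable. We call $\G$
\emph{a-T-menable} if some separable Hilbert space carries a proper,
affine, isometric $\G$-action.
\end{defn}

In response to a question of A.~Valette
\cite[Section 7.4.2]{cherix-etal}, P.~Nowak showed that other
$L_p$-spaces can take the place of the Hilbert space.

\begin{thm}[\cite{nowak}]\label{main}
Let $\G$ be a locally compact, second countable group. The following
are equivalent:
\begin{enumerate}
\item $\G$ is a-T-menable;
\item for some $1<p<2$ there is a proper, affine, isometric action of
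$\G$ on $L_p[0,1]$;
\item for every $1<p<2$ there is such an action.
\end{enumerate}
\end{thm}

Earlier proofs use a different construction for each direction. For
$(2)\Rightarrow(1)$ one shows, following Schoenberg
\cite{schoenberg}, that $\Vert\gamma(g)\Vert_p^p$ is conditionally
negative definite, and then obtains an action on a Hilbert space from
the GNS construction \cite{bhv}. For $(1)\Rightarrow(3)$, Nowak uses a
mixing action with almost invariant sets, and I.~Chatterji,
C.~Dru\c{t}u and F.~Haglund \cite{cdh} use spaces with measured walls,
building on \cite{robertson-steger}. The shortest argument we know for
this direction, and the closest to ours, passes from $\pi$ to the
associated measure preserving Gaussian action. It is given by A.~Naor
and Y.~Peres \cite[Lemma 2.3]{naor-peres} and, for topological groups,
by A.~Marrakchi and M.~de~la~Salle
\cite[Proposition 3.1]{marrakchi-delasalle}.

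Here we write down the cocycle first and read (\ref{cocycle}) as the
\emph{definition} of the representation: $\pi(g)$ substitutes
$\gamma(gh)-\gamma(g)$ for $\gamma(h)$ in any Lipschitz expression.
This takes as input only the distances in an orbit, and it works
directly on $L_q[0,1]$ for every $1\le q<\infty$. The case $q=2$
supplies the action on a Hilbert space, so the two directions have the
same proof. No separate GNS construction, measure preserving action or
classification of $L_p$-spaces is needed. Beyond basic measure theory
and Hilbert space geometry, we use only elementary properties of
Gaussian vectors.

The simplification lies in this arrangement, and the ingredients are
classical. Lemma \ref{snowflake} is Schoenberg's embedding
\cite{schoenberg}, written with the Fourier integral of
\cite{vonneumann-schoenberg}. Lemma \ref{gauss} is the usual Gaussian
embedding, realized on $[0,1]$ by Steinhaus's splitting of binary
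digits. The link between stationary increments and affine actions goes
back to Kolmogorov for $\G=\R$; see \cite{jno} for general groups. The
representation we obtain is, after the fact, equivalent to one coming
from a Gaussian action.

\section{Proofs}

We regard $[0,1]$ with Lebesgue measure as a probability space. The
two lemmas do not involve a group.

\begin{lem}\label{snowflake}
For $1\le p\le 2$ there are a separable real Hilbert space $\Hb$ and a
map $F\colon L_p[0,1]\to\Hb$ such that $F(0)=0$ and
$$\Vert F(u)-F(v)\Vert^2=\Vert u-v\Vert_p^p .$$
\end{lem}
\begin{pf*}{Proof.}
For $p=2$ take the identity. Let $p<2$, and identify the scalar field
with $\R^m$, where $m=1$ or $2$. For $a\in\R^m$, rotating and dilating
the variable $t$ gives
$$\int_{\R^m}\frac{\vert e^{i\,t\cdot a}-1\vert^2}{\vert t\vert^{m+p}}\,dt
=C\vert a\vert^p .$$
The constant $C$ is positive, and it is finite because the numerator
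is at most $\min(4,\vert a\vert^2\vert t\vert^2)$. Let $\Hb$ be the
complex space $L_2([0,1]\times\R^m)$, viewed as a real Hilbert space,
and put
$$F(u)(s,t)=\frac{e^{i\,t\cdot u(s)}-1}{\sqrt{C\vert t\vert^{m+p}}}.$$
The claim follows by taking $a=u(s)-v(s)$ and integrating over $s$.
\qed\end{pf*}

\begin{lem}\label{gauss}
Let $V\ne\{0\}$ be a separable real inner product space, not
necessarily complete. There is a linear map $W$ from $V$ to the real
random variables on $[0,1]$ such that
\begin{enumerate}
\item[(a)] $Wv$ is a centered Gaussian variable of variance
$\Vert v\Vert^2$;
\item[(b)] the functions $\varphi(Wv_1,\dots,Wv_n)$, where $n\in\N$,
$v_i\in V$ and $\varphi$ is a scalar-valued Lipschitz function on
$\R^n$, are dense in $L_q[0,1]$ for every $1\le q<\infty$.
\end{enumerate}
\end{lem}
\begin{pf*}{Proof.}
The Gram--Schmidt process gives a finite or countable orthonormal
family $(e_j)$ in $V$ with dense span. Partition $\N$ into infinite
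sets $N_j$, one for each $j$. Let $U_j(s)$ be the number whose binary
digits are those of $s\in[0,1]$ in the positions $N_j$. The $U_j$ are
independent and uniform on $[0,1]$. If $\Phi$ is the standard normal
distribution function, the variables $\xi_j=\Phi^{-1}(U_j)$ are
therefore independent standard Gaussians. Hence the $L_2$-convergent
series
$$Wv=\sum_j\langle v,e_j\rangle\,\xi_j$$
satisfies (a).

Outside a null set, $\xi_j=We_j$ determines the digits in the
positions $N_j$. So every dyadic step function is almost everywhere a
bounded Borel function of finitely many $We_j$. Dyadic step functions
are dense in $L_q[0,1]$, and Lipschitz functions are dense in $L_q$ of
the Gaussian measure on $\R^n$. This gives (b).
\qed\end{pf*}

The next proposition contains both directions of the theorem.

\begin{prop}\label{transfer}
Let $1\le p\le 2$ and $1\le q<\infty$. Suppose that a topological
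group $\G$ acts by isometries on a subset of $L_p[0,1]$ containing
$0$. Then $\G$ has an affine, isometric action on $L_q[0,1]$ whose
cocycle satisfies
$$\Vert\gamma(g)\Vert_q=c_q\Vert g\cdot 0\Vert_p^{p/2},$$
where $c_q$ is the $L_q$-norm of a standard Gaussian variable.
\end{prop}
\begin{pf*}{Proof.}
If $0$ is fixed, take the trivial action. Otherwise put
$b(g)=F(g\cdot 0)$, with $F$ from Lemma \ref{snowflake}. Apply Lemma
\ref{gauss} to the linear span $V$ of $b(\G)$, and set
$\gamma(g)=Wb(g)$. Then $\gamma(e)=0$, and by (a)
\begin{equation}\label{norm}
\Vert\gamma(g)-\gamma(h)\Vert_q=c_q\Vert b(g)-b(h)\Vert
=c_q\Vert g\cdot0-h\cdot0\Vert_p^{p/2}.
\end{equation}
Thus $\gamma\colon\G\to L_q[0,1]$ is continuous and has the required
norm.

By (\ref{norm}), the triangles $b(g),b(gh),b(gk)$ and $0,b(h),b(k)$
have equal corresponding sides, so
$$\langle b(gh)-b(g),\,b(gk)-b(g)\rangle=\langle b(h),b(k)\rangle .$$
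Consequently, for $g,h_1,\dots,h_n\in\G$ the centered Gaussian vectors
\begin{equation}\label{law}
\bigl(\gamma(h_i)\bigr)_{i\le n}\qquad\text{and}\qquad
\bigl(\gamma(gh_i)-\gamma(g)\bigr)_{i\le n}
\end{equation}
have the same covariance, and hence the same distribution.

Let $A$ be the linear subspace of $L_q[0,1]$ consisting of all
functions
$$f=\varphi\bigl(\gamma(h_1),\dots,\gamma(h_n)\bigr)$$
with $n\in\N$, $h_i\in\G$ and $\varphi$ Lipschitz. It is dense by (b),
since each $Wv$ is a finite linear combination of values of $\gamma$.
For such an $f$ define
\begin{equation}\label{rule}
\pi(g)f=\varphi\bigl(\gamma(gh_1)-\gamma(g),\dots,\gamma(gh_n)-\gamma(g)\bigr)\in A.
\end{equation}
By (\ref{law}), the right-hand side has the same $L_q$-norm as $f$.
Applying this to the difference of two expressions for $f$ shows that
$\pi(g)f$ does not depend on the expression chosen. So $\pi(g)$ is a
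well defined linear isometry of $A$ into itself.

Clearly $\pi(e)$ is the identity. Also $\pi(g)\pi(k)=\pi(gk)$, because
the substitution for $g$ turns $\gamma(kh_i)-\gamma(k)$ into
$$\bigl(\gamma(gkh_i)-\gamma(g)\bigr)-\bigl(\gamma(gk)-\gamma(g)\bigr)
=\gamma(gkh_i)-\gamma(gk).$$
Since $\varphi$ is Lipschitz and $\gamma$ is continuous, (\ref{rule})
depends continuously on $g$ in the $L_q$-norm. By density, $\pi$
extends to a strongly continuous representation by linear isometries
of $L_q[0,1]$. Finally, (\ref{rule}) for $f=\gamma(h)$ is the cocycle
identity (\ref{cocycle}).
\qed\end{pf*}

\begin{pf*}{Proof of Theorem \ref{main}.}
By the formula for $\Vert\gamma(g)\Vert_q$, Proposition \ref{transfer}
takes proper actions to proper actions.

$(1)\Rightarrow(3)$. A separable Hilbert space embeds isometrically in
$L_2[0,1]$, with $0$ mapped to $0$. Apply the proposition with $p=2$
and any $1<q<2$.

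$(3)\Rightarrow(2)$. Take $p=3/2$.

$(2)\Rightarrow(1)$. Apply the proposition with the given $p$ and
$q=2$.
\qed\end{pf*}

As $q$ is unrestricted, the same proof gives the known fact
\cite{cdh,marrakchi-delasalle} that a-T-menable groups act properly on
$L_q$ for all $1\le q<\infty$. The assumption $p\le2$ enters only
through Lemma \ref{snowflake}. It cannot simply be dropped, since by
\cite{yu} infinite hyperbolic groups with property (T) act properly on
$\ell_p$ for large $p$.

\end{document}
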